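# Closed hyperbolic hypersurfaces in $\mathbb R^6$ and $\mathbb R^7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct infinitely many closed hyperbolic $n$-manifolds which embed smoothly in $\mathbb R^{n+1}$, for $n=5$ and $n=6$. In these dimensions compact right-angled polytopes do not exist. We use Coxeter polytopes of Makarov and Bugaenko instead. Repeated doubling shows that walls whose angles are all of the form $\pi/2^k$ can be added to a reflection group without losing embeddability. The groups generated by the remaining walls are treated by reduction to hyperbolic $4$-manifolds.

## 1. Introduction

Every closed orientable hyperbolic surface embeds in $\mathbb R^3$, and many closed hyperbolic $3$-manifolds embed in $\mathbb R^4$; see [BB] and [Hi] for the embedding problem in that dimension. Here and below, embeddings are smooth and are not required to be isometric.

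In higher dimensions, Sullivan proved that each closed hyperbolic $n$-manifold has a stably parallelizable finite cover [Su]. By Hirsch's theorem this cover immerses in $\mathbb R^{n+1}$. The cover is needed: Martelli, Riolo, and Slavich found orientable examples without spin structure for all $n\ge4$ [MRS1]. These results do not address self-intersections.

We consider the following problem: *For which $n$ is there a closed hyperbolic $n$-manifold embedded in $\mathbb R^{n+1}$?* We have found no example with $n\ge5$ in the literature, and we settle the first two of these cases.

**Main Theorem.** *For $n=5$ and for $n=6$ there are infinitely many closed hyperbolic $n$-manifolds, pairwise not homotopy equivalent, which embed in $\mathbb R^{n+1}$.*

Our construction passes through non-compact manifolds, so we use the following notion.

**Definition.** An $n$-manifold $X$ without boundary is *embeddable* if $X\times\mathbb R$ is diffeomorphic to an open subset of $\mathbb R^{n+1}$.

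Sect. 2 collects known facts. In Sect. 3 we show that doubling preserves embeddability, and that finitely many doublings remove all corners with angles $\pi/2^k$. This gives a reduction theorem for reflection groups, Thm. 4.1. One application of it settles dimension five (Thm. 5.1).

Dimension six needs more work. In Sect. 6 we split off 19 of the 34 walls of Bugaenko's polytope. The other 15 walls have three additional reflection symmetries, which lead to a group with nine generators. In Sect. 7 we show that suitable manifold quotients for this group consist, up to homotopy, of closed hyperbolic $4$-manifolds and cells of dimension at most two. Such manifolds are embeddable by Sect. 8. In Sect. 9 we apply the reduction theorem twice and obtain Thm. 9.1.

Let us comment on the methods. Closing up a right-angled manifold by colouring and mirroring is standard, see [Da] and [MRS2, Prop. 2.3]. Allcock used doubling across walls with even labels to construct Coxeter polytopes [Al]. The handle arguments of Sect. 8 are of the kind used in Wall's theory of thickenings [Wa]. For $n\le4$ one can simply double a compact right-angled polytope, and we claim no novelty for that case. For $n\ge5$ there is no such polytope [PV].

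## 2. Reflection groups and finite covers

We refer to [Vi] and [Da] for reflection groups. Let $D\subset\mathbb H^n$ be a Coxeter polyhedron with finitely many facets, possibly of infinite volume. Let $S$ be the set of reflections in its walls, and $D(s)$ the facet belonging to $s\in S$. The group $W=\langle S\rangle$ is discrete, has fundamental domain $D$, and $(W,S)$ is a Coxeter system. The *label* $m(s,t)$ is the order of $st$. For $J\subset S$ we set $W_J:=\langle J\rangle$, and call $J$ *spherical* if $W_J$ is finite.

We say that a property holds for *deep* $\Lambda\subset W$ if it holds for all normal subgroups of finite index contained in some fixed subgroup of finite index. Finitely many such properties can be imposed at once. If $W$ is infinite, then by residual finiteness $\Lambda$ can also be given arbitrarily large index.

The next lemma is well known. The argument for (ii) goes back to Long [Lo].

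**Lemma 2.1.** (i) *For deep $\Lambda$, the group $\Lambda$ is torsion-free and $\Lambda\backslash\mathbb H^n$ is orientable and spin.*

(ii) *Let $J\subset S$ and $g\in W\setminus W_J$. Then $g\notin\Lambda W_J$ for deep $\Lambda$.*

*Proof.* (i) By Selberg's lemma there is a torsion-free, orientation preserving subgroup of finite index. Its preimage in $\mathrm{Spin}(n,1)$ is finitely generated and linear, hence residually finite. So this preimage has a subgroup of finite index which avoids $-1$. The image of that subgroup in $W$ lifts to $\mathrm{Spin}(n,1)$, as do all its subgroups, and a lift defines a spin structure.

(ii) By a theorem of Tits, $W_J$ is the stabilizer of a vector $x$ in the dual of the geometric representation of $W$. The coordinates of $x$ and the matrix entries of $W$ lie in a finitely generated subring of $\mathbb R$. A non-zero coordinate of $gx-x$ remains non-zero in some finite quotient of this ring. If $\Lambda$ acts trivially over this quotient, then $\Lambda W_J$ fixes the reduction of $x$, while $g$ does not. ∎

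We also need a theorem of Cappell and Shaneson [CS], for which Ruberman published a proof [Ru].

**Theorem 2.2.** *A closed connected spin $4$-manifold $F$ with signature zero embeds smoothly in $\mathbb R^6$.*

The normal bundle is an oriented plane bundle with vanishing Euler class, so it is trivial. Thus $F\times\mathbb R^2$ is diffeomorphic to an open subset of $\mathbb R^6$. A closed oriented hyperbolic $4$-manifold has signature zero, since its Pontryagin form vanishes.

## 3. Doubling

### 3.1. A single double

**Lemma 3.1.** *Let $Y$ be a manifold with boundary, not necessarily compact. If its interior is embeddable, then so is its double.*

*Proof.* Attach an open collar to $Y$. The result $Y^+$ is diffeomorphic to the interior of $Y$. Choose a smooth function $f$ on $Y^+$ with regular value $0$ such that $Y=\{f\ge0\}$. The double of $Y$ is diffeomorphic to the regular level set
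$$Z=\{(y,t)\in Y^+\times\mathbb R\mid t^2-f(y)=0\}.$$
A tubular neighbourhood of $Z$ is diffeomorphic to $Z\times\mathbb R$. It is open in $Y^+\times\mathbb R$, which we may regard as open in $\mathbb R^{n+1}$. ∎

### 3.2. Dyadic colourings

A *mirrored manifold* is a complete connected hyperbolic orbifold $P$ whose local groups are generated by reflections. Locally it is a Coxeter polyhedron. We denote its non-singular part by $P^\circ$. The components of the strata of codimension one and two are its *facets* and *ridges*.

**Definition.** A *dyadic colouring* of $P$ consists of a finite set $I$ of colours, symmetric labels $\mu(i,j)\in\{2,4,8,\dots\}$ for $i\ne j$, and a colour for each facet. We require that at each ridge the two adjoining facets have different colours $i,j$ and meet at the angle $\pi/\mu(i,j)$.

A loop in an orbifold cover of $P$ is *generic* if it avoids the preimages of the strata of codimension at least two and is transverse to the preimages of the facets.

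**Proposition 3.2.** *Suppose $P$ has a dyadic colouring and $P^\circ$ is embeddable. Then $P$ has a connected finite orbifold cover $M$ such that:*

(i) *$M$ is an embeddable manifold.*

(ii) *For each $i\in I$, every generic loop in $M$ crosses the preimage of the facets of colour $i$ an even number of times.*

*Proof.* We first describe one step. Fix a colour $i$. If it is not used, we delete it. Otherwise let $P'$ consist of two copies $P^\pm$ of $P$, glued along the closed facets of colour $i$. Any two local facets through a point share a ridge, so at most one of them has colour $i$. Since the labels $\mu(i,j)$ are even, $P'$ is a mirrored manifold and a twofold orbifold cover of $P$.

Let $Y$ be the union of $P^\circ$ and the open facets of colour $i$. It is a smooth manifold with boundary, and $(P')^\circ$ is its double. Hence $(P')^\circ$ is embeddable by Lemma 3.1.

We colour $P'$ as follows.

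- The colour $i$ disappears.
- If $\mu(i,j)=2$, we use the colour $j$ on both copies.
- If $\mu(i,j)\ge4$, we replace $j$ by two colours $j^\pm$, used on $P^\pm$, and set $\mu(j^+,j^-):=\mu(i,j)/2$.
- Two new colours arising from different old colours $j,k$ get the label $\mu(j,k)$.

A ridge of $P$ with colours $i,j$ becomes part of a facet if $\mu(i,j)=2$. Otherwise it becomes a ridge with colours $j^+,j^-$ and twice the angle. All other ridges keep their angles. So the new colouring is dyadic.

The number of colours can increase in a step, and we must show that the process can be made to stop. Call a colour, and all colours arising from it in later steps, its *descendants*. We claim:

> If all labels within a set $J$ of colours are at most $2^k$, then finitely many steps along descendants of $J$ remove all descendants of $J$.

For $k=0$ the set $J$ has at most one element, and one step suffices. Let $k\ge1$ and $J=\{j_1,\dots,j_r\}$. The following two bounds hold initially:

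- Labels between descendants of $J$ are at most $2^k$.
- Labels between descendants of a single $j_l$ are at most $2^{k-1}$.

A step along a descendant $i$ of $J$ preserves both bounds. Indeed, each new label is either inherited or of the form $\mu(j^+,j^-)=\mu(i,j)/2$. By induction on $k$ we can therefore remove the descendants of $j_1$, then the current descendants of $j_2$, and so on. This proves the claim.

For $J=I$ we arrive at a cover $M$ without facets, which gives (i).

In each step the gluing locus divides $P'$ into the two halves $P^\pm$. So a generic loop in $M$ crosses its preimage an even number of times. Up to sets of codimension two, the preimage of the facets of an original colour $i$ is the disjoint union of these preimages, taken over the steps along descendants of $i$. This gives (ii). ∎

## 4. Reduction to a subgroup

Let $D$, $S$, $W$ be as in Sect. 2.

**Definition.** A decomposition $S=E\,\dot\cup\,T$ is *dyadic* if for each $e\in E$ the following holds:

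(i) For all $s\in S\setminus\{e\}$, the label $m(e,s)$ is a power of two or $\infty$.

(ii) The labels $m(e,t)$, $t\in T$, take at most one value other than $2$ and $\infty$.

Given such a decomposition, we set
$$O(e):=\{t\in T\mid m(e,t)=2\},\qquad A(e):=\{t\in T\mid 2<m(e,t)<\infty\}.$$
Since the finite labels $m(e,t)$ are even, there is a retraction $\rho\colon W\to W_T$ with $\rho(e)=1$ for $e\in E$.

Suppose $\Lambda\subset W_T$ is normal and of finite index, and write $\bar g$ for the class of $g$ in $W_T/\Lambda$. This group permutes the finite set
$$I:=\bigsqcup_{e\in E}W_T/\Lambda W_{O(e)}.$$
Let $\delta_e\in\mathbb Z_2^I$ be the basis vector of the trivial coset in the part belonging to $e$. We define
$$\Phi\colon W\to\mathbb Z_2^I\rtimes(W_T/\Lambda),\qquad \Phi(t):=(0,\bar t),\quad\Phi(e):=(\delta_e,1).\tag{1}$$
The relations within $T$ and within $E$ are clearly respected. Moreover,
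$$(\Phi(e)\Phi(t))^2=(\delta_e+\bar t\delta_e,1)$$
has order at most two, and it is trivial for $t\in O(e)$. So $\Phi$ is a homomorphism.

**Theorem 4.1.** *Let $S=E\,\dot\cup\,T$ be dyadic. Let $\Lambda\subset W_T$ be a torsion-free subgroup of finite index such that $\Lambda\backslash\mathbb H^n$ is embeddable and*
$$g^{-1}\Lambda g\cap tW_{O(e)}=\emptyset\qquad\text{for all }g\in W_T,\ e\in E,\ t\in A(e).\tag{2}$$
*Then there is a torsion-free subgroup $\Gamma\subset\rho^{-1}(\Lambda)$ of finite index such that $\Gamma\backslash\mathbb H^n$ is embeddable. If $\Lambda$ is normal in $W_T$, then we can achieve $\Gamma\subset\ker\Phi$.*

*Proof.* The group $R:=\ker\rho$ is generated by the conjugates of the elements of $E$, so it is a discrete reflection group. Let $C$ be its chamber containing $D$. Each $t\in T$ normalizes $R$ and is not in $R$, so its mirror meets the interior of $C$ and $tC=C$. Since $W=RW_T$, we obtain $C=W_TD$. Consequently
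$$P:=\rho^{-1}(\Lambda)\backslash\mathbb H^n=\Lambda\backslash C$$
is a mirrored manifold. Its non-singular part is an open subset of $\Lambda\backslash\mathbb H^n$, hence embeddable.

The boundary of $C$ is tiled by the sets $gD(e)$ with $g\in W_T$ and $e\in E$. We give $gD(e)$ the colour $(e,\Lambda gW_{O(e)})$. There are finitely many colours, and they are $\Lambda$-invariant. Two tiles can meet along a face of codimension two in three ways.

*Case 1:* They are $gD(e)$ and $gD(e')$ with $e\ne e'$. The colours differ, and the angle is $\pi/m(e,e')$.

*Case 2:* They are $gD(e)$ and $gtD(e)$ with $t\in O(e)$. The colours agree, and the tiles lie in the same facet of $C$.

*Case 3:* They are $gD(e)$ and $gtD(e)$ with $t\in A(e)$. The colours differ by (2), and the angle is $2\pi/m(e,t)$. By part (ii) of the definition, this angle depends on $e$ alone.

Thus each facet of $P$ has one colour, and the angle at a ridge is determined by the two colours. We assign the label $2$ to pairs of colours which never meet. The result is a dyadic colouring, and Prop. 3.2 provides an embeddable finite cover $M=\Gamma\backslash\mathbb H^n$.

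Now let $\Lambda$ be normal, so that the set of colours is $I$. For $w=s_1\cdots s_k\in\Gamma$, the second component of $\Phi(w)$ is trivial, and the first is
$$\sum_{l\,:\,s_l\in E}\overline{\rho(s_1\cdots s_{l-1})}\,\delta_{s_l}.$$
This sum counts, modulo two, the colours crossed by a path through the chambers $D,s_1D,\dots,wD$. We can choose the path so that it projects to a generic loop in $M$. So the sum vanishes by Prop. 3.2(ii). ∎

For normal $\Lambda$, condition (2) says $t\notin\Lambda W_{O(e)}$. By Lemma 2.1(ii) it holds for deep $\Lambda\subset W_T$.

## 5. Embedded manifolds of dimension five

Makarov found a compact Coxeter prism in $\mathbb H^5$ with the diagram
$$t_1\overset{5}{\text{———}}t_2\overset{3}{\text{———}}t_3\overset{3}{\text{———}}t_4\overset{3}{\text{———}}t_5\overset{4}{\text{———}}e\overset{\infty}{\text{———}}e',$$
where all other labels are $2$; see [Ma] and [Ka].

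**Theorem 5.1.** *The orbifold of this prism has manifold covers of arbitrarily large finite degree which embed in $\mathbb R^6$.*

*Proof.* The decomposition $E=\{e,e'\}$, $T=\{t_1,\dots,t_5\}$ is dyadic. The group $W_T$ preserves the mirror of $e'$ and each of its sides. It acts on this mirror with the compact fundamental domain $D(e')$.

For deep $\Lambda\subset W_T$ we therefore have $\Lambda\backslash\mathbb H^5\cong F\times\mathbb R$, where $F$ is a closed hyperbolic $4$-manifold. By Lemma 2.1(i) it is spin, and so $F\times\mathbb R$ is embeddable by Thm. 2.2. Condition (2) holds as well.

Thm. 4.1 now gives a closed manifold $\Gamma\backslash\mathbb H^5$ which embeds in $\mathbb R^6$. Its degree is at least $[W_T:\Lambda]$, and this index can be chosen arbitrarily large. ∎

## 6. Bugaenko's polytope

### 6.1. The walls

Bugaenko showed that the reflections of the form
$$-(1+\sqrt2)x_0^2+x_1^2+\dots+x_6^2$$
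over $\mathbb Z[\sqrt2]$ generate a group $W$ with a compact fundamental polytope $D\subset\mathbb H^6$ [Bu]. Its simple roots $r_1,\dots,r_{34}$ and its labels are published in [Al, Tables 2.1 and 2.2]. All data in this subsection are read from these tables.

We use the same symbol for a root and its reflection. We choose signs so that $D$ is given by the inequalities $\langle x,r_l\rangle\le0$.

Let $T$ consist of the following 15 roots, all of which satisfy $\langle r,r\rangle=2$:

| $i$ | $a_i$ | $a_i'$ | $b_i$ | $c_i$ | $c_i'$ |
|---|---|---|---|---|---|
| 1 | $r_1$ | $r_{12}$ | $r_4$ | $r_{26}$ | $r_{31}$ |
| 2 | $r_3$ | $r_{13}$ | $r_{10}$ | $r_{20}$ | $r_{28}$ |
| 3 | $r_5$ | $r_{17}$ | $r_{18}$ | $r_2$ | $r_{21}$ |

For $i\ne j$ the labels are as follows, and they do not change when primes are added:
$$\begin{aligned}&m(a_i,a_j)=m(b_i,c_j)=2,&&m(a_i,b_j)=m(a_i,c_j)=3,\\&m(b_i,b_j)=4,&&m(c_i,c_j)=\infty.\end{aligned}\tag{3}$$
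For equal indices,
$$m(a_i,a_i')=4,\qquad m(a_i,b_i)=m(a_i',b_i)=m(a_i,c_i)=m(a_i',c_i')=2,\tag{4}$$
and the remaining labels are $\infty$.

Let $E$ consist of the other 19 roots. Their rows in the table contain only the labels $2,4,8,\infty$. They are of two types.

*Type I.* There is an index $i$ such that
$$A(e)\subset\{a_i,a_i'\},\qquad O(e)\cap\{a_i,a_i'\}=\emptyset,\tag{5}$$
and $m(e,t)=4$ for $t\in A(e)$. These are the roots with numbers

- $23,25,29,33,34$ for $i=1$,
- $16,19,27,30,32$ for $i=2$,
- $6,9,15,22,24$ for $i=3$.

*Type II.* Here $m(e,t)=8$ for $t\in A(e)$, and the two sets are:

| $e$ | $A(e)$ | $O(e)$ |
|---|---|---|
| $r_7$ | $a_1,a_2',a_3'$ | $a_1',a_2,a_3,\ b_1,b_2,b_3,\ c_1',c_2,c_3$ |
| $r_8$ | $a_1',a_2,a_3'$ | $a_1,a_2',a_3,\ b_1,b_2,b_3,\ c_1,c_2',c_3$ |
| $r_{11}$ | $a_1',a_2',a_3$ | $a_1,a_2,a_3',\ b_1,b_2,b_3,\ c_1,c_2,c_3'$ |
| $r_{14}$ | $a_1,a_2,a_3$ | $a_1',a_2',a_3',\ b_1,b_2,b_3,\ c_1',c_2',c_3'$ |

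In particular, the decomposition $E\,\dot\cup\,T$ is dyadic.

### 6.2. Three additional reflections

Let $T_0:=\{a_i,b_i,c_i\mid i=1,2,3\}$ and $G:=W_{T_0}$. Let $\sigma_i$ be the reflection in the vector $v_i:=a_i'-a_i$. With $q=\sqrt2$, the coordinates of the roots give
$$\begin{aligned}v_1&=(2+2q,\ 3+2q,\ 1+q,\ 1+q,\ 1+q,\ 1+q,\ 1+q),\\ v_2&=(4+2q,\ 3+2q,\ 3+2q,\ 3+2q,\ 1+q,\ 1+q,\ 1+q),\\ v_3&=(6+4q,\ 5+4q,\ 5+4q,\ 3+2q,\ 3+2q,\ 3+2q,\ 1+q),\end{aligned}$$
as well as
$$c_i'-c_i=\sqrt2\,v_i.\tag{6}$$

**Lemma 6.1.** (i) *The reflection $\sigma_i$ exchanges $a_i$ with $a_i'$ and $c_i$ with $c_i'$. It fixes the other roots in $T$.*

(ii) *The set $\{\sigma_1,\sigma_2,\sigma_3\}\,\dot\cup\,T_0$ consists of the reflections in the walls of a Coxeter polyhedron. We have $m(\sigma_i,a_i)=8$ and $m(\sigma_i,c_i)=\infty$, while all other labels of $\sigma_i$ are $2$. So this decomposition is dyadic.*

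(iii) *Let $\widehat W$ be the group it generates. Then $W_T$ is the kernel of the homomorphism $\widehat W\to\mathbb Z_2^3$ which counts each $\sigma_i$ modulo two.*

*Proof.* (i) Two vectors of equal norm are exchanged by the reflection in their difference. In view of (6), this gives the first assertion. By (3) and (4), each of the other eleven roots has the same finite label with $a_i$ as with $a_i'$. So it is orthogonal to $v_i$.

(ii) By (i), the vectors $v_i$ are mutually orthogonal, and $\Sigma:=\langle\sigma_1,\sigma_2,\sigma_3\rangle\cong\mathbb Z_2^3$ preserves the polyhedron bounded by the walls in $T$. The inequalities $\langle x,v_i\rangle\le0$ cut out a fundamental domain for $\Sigma$ on this polyhedron. On it, the inequalities for $a_i'=a_i+v_i$ and $c_i'=c_i+\sqrt2v_i$ are redundant.

From $\langle a_i,a_i'\rangle=-\sqrt2$ we get $\langle v_i,v_i\rangle=4+2\sqrt2$. Together with (6) this gives
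$$\frac{\langle v_i,a_i\rangle}{|v_i|\,|a_i|}=-\cos\frac\pi8,\qquad\frac{\langle v_i,c_i\rangle}{|v_i|\,|c_i|}=-\sqrt2\cos\frac\pi8<-1.$$
So the fundamental domain is a Coxeter polyhedron with the stated labels.

(iii) By (i), $W_T$ is the normal closure of $T_0$ in $\widehat W$. The quotient by this normal closure is $\Sigma$. ∎

For a root $e$ of type II, the table now says that
$$O(e)=\sigma T_0\sigma^{-1},\qquad A(e)=\sigma\{a_1',a_2',a_3'\}\sigma^{-1},\tag{7}$$
where $\sigma=\sigma_1,\ \sigma_2,\ \sigma_3,\ \sigma_1\sigma_2\sigma_3$, respectively.

## 7. The group with nine generators

In this section $\{i,j,k\}=\{1,2,3\}$. We consider two kinds of subsets of $T_0$:
$$J_{ik}:=\{a_1,a_2,a_3,b_i,c_k\},\qquad Q_k:=\{a_i,a_j,b_i,b_j,c_k\}.$$
The diagram of $J_{ik}$ is the path $a_k,b_i,a_j,c_k,a_i$ with all labels $3$. So $J_{ik}$ is spherical.

The diagram of $Q_k$ is the cycle $b_i,a_j,c_k,a_i,b_j$ with labels $3,3,3,3,4$. This is one of Lannér's diagrams of compact simplices in $\mathbb H^4$; see [Vi]. Hence all proper subsets of $Q_k$ are spherical, and its roots span a subspace of signature $(4,1)$. This subspace defines a totally geodesic copy $H_k\subset\mathbb H^6$ of $\mathbb H^4$. The group $G_k:=W_{Q_k}$ acts cocompactly on $H_k$ and trivially on the orthogonal complement of the subspace.

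### 7.1. A contractible 2-complex

The six sets $J_{ik}$ are the vertices of a hexagon, where two vertices are adjacent if they agree in the first index or in the second. We fill this hexagon with a $2$-cell. To each edge $J_{ik}J_{jk}$ we attach a triangle with a new vertex $Q_k$. Let $B$ be the resulting disk.

The *type* of a cell of $B$ is the intersection of the sets at its vertices. For $J\subset T_0$, let $B_J$ be the subcomplex of cells whose type contains $J$.

**Lemma 7.1.** *If $J$ is spherical, then $B_J$ is non-empty and contractible.*

*Proof.* The set $J$ contains at most one $c_l$, and it cannot contain both $b_l$ and $c_l$. We distinguish two cases.

*Case 1:* $J$ contains $b_i$ and $b_j$. Then it contains neither $b_k$ nor $a_k$, since the triangle groups $(4,4,4)$ and $(3,3,4)$ are infinite. So $J\subset Q_k$, and $B_J$ is the single vertex $Q_k$.

*Case 2:* $J$ contains at most one $b_l$. Then $B_J$ meets the hexagon in a vertex, an edge, or the entire hexagon. If $J\subset Q_k$, then also $J\subset J_{ik}$ or $J\subset J_{jk}$. So $B_J$ meets the triangle at $Q_k$ in the cone over a non-empty face of its base. Collapsing these cones retracts $B_J$ onto its intersection with the hexagon. ∎

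Let $U:=(G\times B)/\!\sim$, where $(g,x)\sim(h,x)$ if $g^{-1}h\in W_J$ and $J$ is the type of the open cell containing $x$. This is a $2$-complex with a cocompact action of $G$. The following argument is due to Davis [Da, Ch. 8]. We include it since some of our stabilizers are infinite.

**Lemma 7.2.** *$U$ is contractible.*

*Proof.* We add the chambers $gB$ in order of non-decreasing word length $\ell(g)$. For $g\ne1$, the set
$$J(g):=\{s\in T_0\mid\ell(gs)<\ell(g)\}$$
is non-empty and spherical.

Let $x$ lie in an open cell of type $J$. Then $gx$ belongs to an earlier chamber exactly when $g$ is not the unique shortest element of $gW_J$, that is, when $J$ meets $J(g)$. Hence $gB$ is attached along a copy of $\bigcup_{s\in J(g)}B_{\{s\}}$.

By Lemma 7.1, all intersections of the sets in this union are contractible, so the union is contractible. Since $B$ is contractible as well, each attachment preserves contractibility. ∎

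### 7.2. The quotient manifolds

**Proposition 7.3.** *For deep $\Lambda\subset G$, the quotient $X:=\Lambda\backslash\mathbb H^6$ is the interior of a compact spin manifold. Moreover, there are a closed, possibly disconnected, hyperbolic $4$-manifold $F$ and a map $f\colon F\to X$ such that:*

(i) *On each component of $F$, the map $f$ is an embedding with trivial normal bundle.*

(ii) *The map $f$ extends to a homotopy equivalence $K\to X$, where $K$ is obtained from $F$ by attaching finitely many cells of dimension at most two.*

*Proof.* As a standard parabolic subgroup, $G$ is isometrically embedded in $W$ for the word metrics. Since $W$ is cocompact, $G$ is convex cocompact. Together with Lemma 2.1(i), this gives the first assertion. We set
$$\widetilde F:=\bigsqcup_{k=1}^3\ \bigsqcup_{gG_k\in G/G_k}gH_k,\qquad F:=\Lambda\backslash\widetilde F,$$
and let $f$ be induced by the inclusions $gH_k\subset\mathbb H^6$.

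(i) Let $\Delta\subset H_k$ be a compact fundamental domain for $G_k$. Only finitely many $g\in G\setminus G_k$ satisfy $g\Delta\cap\Delta\ne\emptyset$. By Lemma 2.1(ii), we may assume that none of them lies in $\Lambda G_k$.

Suppose $\lambda\in\Lambda$ and $\lambda H_k\cap H_k\neq\emptyset$. Then some $g\in G_k\lambda G_k\subset\Lambda G_k$ satisfies $g\Delta\cap\Delta\neq\emptyset$. This forces $g\in G_k$, and so $\lambda\in G_k$. Therefore $(\Lambda\cap G_k)\backslash H_k$ is embedded in $X$. Its normal bundle is trivial, because $G_k$ fixes the orthogonal complement of the span of $Q_k$. Since $\Lambda$ is normal, the same holds for all translates $gH_k$.

(ii) All cells of $B$ other than the vertices $Q_k$ have spherical type. So $\Lambda$ permutes the cells of $U$ freely, except for the vertices $gQ_k$. The stabilizer of $gQ_k$ is $\Lambda\cap gG_kg^{-1}$.

We replace each vertex $gQ_k$ by the component $gH_k$ of $\widetilde F$. We reattach the edges at points of these components, and complete the boundaries of the $2$-cells by paths in them. This can be done equivariantly, by making a choice for one cell in each orbit.

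The result is a free $\Lambda$-complex $\widetilde K$. Collapsing the contractible components of $\widetilde F$ gives a homotopy equivalence $\widetilde K\to U$, so $\widetilde K$ is contractible by Lemma 7.2. The map $\widetilde F\to\mathbb H^6$ extends equivariantly over the remaining cells. It descends to a homotopy equivalence from $K:=\Lambda\backslash\widetilde K$ to $X$. ∎

## 8. An embedding criterion for 6-manifolds

We write $\mathbb D^k$ for the closed $k$-disk, and round corners where necessary.

**Proposition 8.1.** *Let $X$ be the interior of a compact connected spin $6$-manifold $Y$. Let $F$ be a closed oriented $4$-manifold whose components have signature zero. If $f\colon F\to X$ satisfies* (i) *and* (ii) *of Prop. 7.3, then $X$ is embeddable.*

*Proof.* It suffices to embed $V:=Y\times[0,1]$ in $\mathbb R^7$. We construct a handlebody $N\subset V$, embed $V$ in $N$, and embed $N$ in $\mathbb R^7$.

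*Step 1: The handlebody.* We place the components of $F$ at different interior levels of $Y\times[0,1]$. They become disjoint, with a tubular neighbourhood $N_0=F\times\mathbb D^3$.

We realize the remaining cells of $K$, in order of dimension, by handles in the interior of $V$. Suppose $N'$ has been obtained from $N_0$ by attaching handles of index at most two. Then $N'$ has a handle decomposition with indices at most four. Equivalently,
$$N'\text{ is obtained from a collar of }\partial N'\text{ by handles of index at least three.}\tag{8}$$
The next cell defines a map $(\mathbb D^k,\partial\mathbb D^k)\to(V,N')$ with $k\le2$. By (8) and general position, we can deform it into $(V\setminus\operatorname{int}N',\partial N')$. Since $2k<7$, we can make it a proper embedding. We add a tubular neighbourhood of this disk as a $k$-handle.

In the end we obtain $N\subset\operatorname{int}V$, and the inclusion is a homotopy equivalence.

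*Step 2: $V$ embeds in $N$.* We claim that $Z:=V\setminus\operatorname{int}N$ is an $h$-cobordism. Let $\pi:=\pi_1(V)$, and let a tilde denote preimages in the universal covers.

By (8), the inclusions of $\partial N$ and of $Z$ into $V$ induce isomorphisms of fundamental groups. Excision gives
$$H_*(\widetilde Z,\partial\widetilde N)=H_*(\widetilde V,\widetilde N)=0.$$
So $\partial N\to Z$ is a homotopy equivalence. By Poincaré duality, $H_*(\widetilde Z,\partial\widetilde V)=0$ as well.

It remains to show that $\partial\widetilde V$ is simply connected. Since $Y$ is homotopy equivalent to a $4$-complex,
$$H_l(\widetilde Y,\partial\widetilde Y)\cong H^{6-l}(Y;\mathbb Z\pi)=0\qquad\text{for }l=0,1.$$
Thus $\partial\widetilde Y$ is non-empty and connected. Now $\partial\widetilde V$ is the double of $\widetilde Y$, so it is simply connected by van Kampen's theorem. This proves the claim.

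An $h$-cobordism of dimension seven is invertible. Indeed, we can attach to $\partial V$ an $h$-cobordism $Z'$ with the opposite Whitehead torsion, and then $Z\cup Z'\cong\partial N\times[0,1]$ by the $s$-cobordism theorem [Mi]. Consequently $V\subset V\cup Z'\cong N$.

*Step 3: $N_0$ embeds in $\mathbb R^7$ with its spin structure.* Each component $F'$ of $F$ is spin, since it has trivial normal bundle in $X$. By Thm. 2.2 we can embed the manifolds $F'\times\mathbb D^3$ disjointly in $\mathbb R^7$, preserving orientation.

The spin structures induced from $\mathbb R^7$ and from $V$ differ by a class $w\in H^1(F';\mathbb Z_2)$. Let $L$ be the real line bundle with $w_1(L)=w$. The bundle $L^{\oplus4}$ is orientable and becomes trivial on a twofold cover, so its Euler number vanishes. Hence it has a nowhere vanishing section. This section defines a map
$$h\colon F'\to\mathbb{RP}^3=\mathrm{SO}(3)$$
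which pulls the generator of $H^1(\mathrm{SO}(3);\mathbb Z_2)$ back to $w$.

We precompose the embedding with $(x,v)\mapsto(x,h(x)v)$. This changes the induced spin structure by $w$, so the two spin structures now agree.

*Step 4: Extension over the handles.* By Step 3, the framing of $N_0$ induced from $\mathbb R^7$ lifts to a section of the principal spin bundle of $N$ over $N_0$. Since $\mathrm{Spin}(7)$ is simply connected, this section extends over the handles of index at most two. We obtain a framing $\theta\colon TN\to\mathbb R^7$.

We extend the embedding one handle at a time, keeping its differential homotopic to $\theta$. Suppose $N'$ is embedded. After a homotopy of $\theta$, the differential agrees with $\theta$ on $N'$. By (8), the exterior of the image of $N'$ is connected and simply connected. So the embedding extends over the core $\mathbb D^k$ of the next handle, as a properly embedded disk in the exterior.

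The differential of this disk and $\theta|_{T\mathbb D^k}$ are two fields of $k$-frames in $\mathbb R^7$, which we may assume to agree on $\partial\mathbb D^k$. The Stiefel manifold of such frames is $(6-k)$-connected and $k\le2$. So the two fields are homotopic relative to the boundary.

We lift this homotopy to $\theta$. Then $\theta$ supplies a normal framing of the disk which agrees with the given one along the attaching sphere. A tubular neighbourhood with this framing extends the embedding over the handle, again with differential homotopic to $\theta$.

Thus $N$ embeds in $\mathbb R^7$, and by Step 2 so does $V$. ∎

## 9. Embedded manifolds of dimension six

We can now pass from $G$ to $\widehat W$, and from $W_T\subset\widehat W$ to $W$. The subgroup produced by the first passage need not be deep in $W_T$. So for the second passage we have to verify (2) directly, and this is the purpose of the homomorphism $\Phi$.

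**Theorem 9.1.** *The orbifold of Bugaenko's polytope has manifold covers of arbitrarily large finite degree which embed in $\mathbb R^7$.*

*Proof.* Let $\Lambda\subset G$ be deep. By Props. 7.3 and 8.1, the manifold $\Lambda\backslash\mathbb H^6$ is embeddable. By Lemma 2.1(ii) we may also assume
$$a_i\notin\Lambda W_{T_0\setminus\{a_i\}}\qquad\text{for }i=1,2,3.\tag{9}$$

We first apply Thm. 4.1 to $\widehat W$, with the decomposition of Lemma 6.1(ii). Here $A(\sigma_i)=\{a_i\}$ and $O(\sigma_i)=T_0\setminus\{a_i,c_i\}$, so (9) implies (2). Let
$$\Phi\colon\widehat W\to\mathbb Z_2^I\rtimes(G/\Lambda)$$
be the homomorphism (1). We obtain a torsion-free subgroup $\Lambda'\subset\ker\Phi$, of finite index in $\widehat W$, such that $\Lambda'\backslash\mathbb H^6$ is embeddable.

The sum of those coordinates of $\mathbb Z_2^I$ which belong to $\sigma_i$ counts $\sigma_i$ modulo two. So $\Lambda'\subset W_T$ by Lemma 6.1(iii).

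We want to apply Thm. 4.1 again, to $W$ with the decomposition $E\,\dot\cup\,T$ and the subgroup $\Lambda'$. Since $\ker\Phi$ is normal, condition (2) follows once we show
$$\Phi(t)\notin\Phi(W_{O(e)})\qquad\text{for all }e\in E,\ t\in A(e).\tag{10}$$

*Case 1: $e$ has type I.* Choose $i$ as in (5). The second component of $\Phi$ is trivial on each $\sigma_l$, so it maps $a_l'$ to $\bar a_l$ and $c_l'$ to $\bar c_l$. It therefore maps $t$ to $\bar a_i$, and it maps $W_{O(e)}$ into the image of $W_{T_0\setminus\{a_i\}}$. Now (9) gives (10).

*Case 2: $e$ has type II.* By (7) and conjugation with $\Phi(\sigma)$, it suffices to show $\Phi(a_i')\notin\Phi(G)$ for each $i$. All elements of $\Phi(G)$ have vanishing first component. On the other hand,
$$\Phi(a_i')=\Phi(\sigma_ia_i\sigma_i)=(\delta_{\sigma_i}+\bar a_i\delta_{\sigma_i},\ \bar a_i),$$
and $\bar a_i\delta_{\sigma_i}\ne\delta_{\sigma_i}$ by (9). This proves (10).

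Thm. 4.1 now gives a torsion-free subgroup $\Gamma\subset W$ of finite index such that $\Gamma\backslash\mathbb H^6$ is embeddable. Since $D$ is compact, this is a closed hyperbolic manifold embedded in $\mathbb R^7$. Finally,
$$[W:\Gamma]\ \ge\ [W_T:\Lambda']\ =\ \tfrac18[\widehat W:\Lambda']\ \ge\ \tfrac18[G:\Lambda],$$
and the right-hand side can be chosen arbitrarily large. ∎

The manifolds of Thms. 5.1 and 9.1 have unbounded volume. By Mostow rigidity they represent infinitely many homotopy types in each of the two dimensions. This completes the proof of the Main Theorem.

*Remarks.* 1. The problem remains open for $n\ge7$. Our method starts from a compact Coxeter polytope, and by a theorem of Vinberg these do not exist for $n\ge30$ [Vi].

2. We do not claim that every manifold commensurable with our examples has a finite cover which embeds in codimension one.

## References

[Al] D. Allcock, *Infinitely many hyperbolic Coxeter groups through dimension 19*, Geom. Topol. 10 (2006), 737–758.

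[BB] R. Budney, B. A. Burton, *Embeddings of 3-manifolds in $S^4$ from the point of view of the 11-tetrahedron census*, arXiv:0810.2346.

[Bu] V. O. Bugaenko, *On reflective unimodular hyperbolic quadratic forms*, Selecta Math. Soviet. 9 (1990), 263–271.

[CS] S. E. Cappell, J. L. Shaneson, *Imbeddings and immersions of four-dimensional manifolds in $\mathbb R^6$*, in: Geometric Topology, Academic Press, 1979, 301–303.

[Da] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press, 2008.

[Hi] J. A. Hillman, *Locally flat embeddings of 3-manifolds in $S^4$*, arXiv:2408.10535.

[Ka] I. M. Kaplinskaja, *Discrete groups generated by reflections in the faces of simplicial prisms in Lobachevskian spaces*, Math. Notes 15 (1974), 88–91.

[Lo] D. D. Long, *Immersions and embeddings of totally geodesic surfaces*, Bull. London Math. Soc. 19 (1987), 481–484.

[Ma] V. S. Makarov, *The Fedorov groups of four-dimensional and five-dimensional Lobachevskii space* (Russian), in: Studies in General Algebra 1, Kishinev, 1968.

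[Mi] J. Milnor, *Whitehead torsion*, Bull. Amer. Math. Soc. 72 (1966), 358–426.

[MRS1] B. Martelli, S. Riolo, L. Slavich, *Compact hyperbolic manifolds without spin structures*, Geom. Topol. 24 (2020), 2647–2674.

[MRS2] B. Martelli, S. Riolo, L. Slavich, *Convex plumbings in closed hyperbolic 4-manifolds*, arXiv:2003.08434.

[PV] L. Potyagailo, E. Vinberg, *On right-angled reflection groups in hyperbolic spaces*, Comment. Math. Helv. 80 (2005), 63–73.

[Ru] D. Ruberman, *Imbedding four-manifolds and slicing links*, Math. Proc. Cambridge Philos. Soc. 91 (1982), 107–110.

[Su] D. Sullivan, *Hyperbolic geometry and homeomorphisms*, in: Geometric Topology, Academic Press, 1979, 543–555.

[Vi] E. B. Vinberg, *Hyperbolic reflection groups*, Russian Math. Surveys 40 (1985), 31–75.

[Wa] C. T. C. Wall, *Classification problems in differential topology IV. Thickenings*, Topology 5 (1966), 73–94.
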